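\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\td}{\text{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{`Fuzzy confinement' of intrinsic localised modes\\ in the infinite chain at low temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
The diffusion of a mobile intrinsic localised mode is derived from the equations of motion of the infinite damped-driven sine-Gordon chain, with independent white noise on every site. We assume that the noise-free chain has mobile attractors of velocity $\pm v$, and that the action $E$ needed to reverse the mode is smaller than the action needed to destroy or trap it. In an infinite chain the noise also creates other excitations at all times. We prove that these do not interfere if $E<E_0/2$, where $E_0$ is an explicit barrier of the background. As $T\to0$ the position then converges to a telegraph process with rate $\Theta=\exp[-(E+o(1))/k_BT]$. Its mean and variance are obtained uniformly up to an exponentially large number of reversals, and the motion becomes Brownian with diffusion constant $v^2/\Theta$. Under these assumptions this answers the question of Meister and V\'azquez about the limit of very low noise.
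\end{abstract}

A nonlinear lattice can hold energy on a few sites without the help of a defect. Such excitations, called intrinsic localised modes (ILMs) or discrete breathers, exist under mild conditions in conservative \cite{MA} and in dissipative \cite{SM} lattices. In the damped-driven sine-Gordon chain, simulations also find travelling ILMs, and these are attractors \cite{Marin}. Meister and V\'azquez \cite{MV1,MV2} observed that weak noise reverses the velocity $\pm v$ of such a mode at random times. They postulated a constant reversal rate $\Theta$ and a delay $\tau_A$, both fitted to simulations, and found a variance of slope $D=v^2/[\Theta^2(\tau_A+\Theta^{-1})]$. The decrease of this slope with temperature is their `fuzzy confinement'. They left open how $\Theta$ follows from the equations of motion, and whether at very low noise this behaviour eventually appears or discreteness effects dominate.

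Two-state arguments of the same kind predict giant diffusion in other systems with mirror-image attractors \cite{Speer}. In finite dimension, rare transitions are described by the theory of Freidlin and Wentzell \cite{FW}. For extended systems there are rigorous results on the persistence of a single travelling pattern over very long times \cite{HH,Mac,BH}, which end when the pattern is lost. Here we follow the mode through exponentially many reversals on the infinite lattice. The noise then has infinite energy, and the state is never uniformly close to an attractor.

Our derivation borrows the excursion method from \cite{FW}, the deduction of exponential laws from loss of memory from \cite{GOV}, the counting of nucleation events in a space-time cone from \cite{DS}, and asymptotic coupling from \cite{Hairer,BKS}. We adapt these to a window that moves with the mode.

We consider
\be\label{model}
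\ddot u_n=-\frac{1}{2\pi}\sin(2\pi u_n)-\alpha\dot u_n+F\sin(\omega_0t+\varphi)+C(\Delta u)_n+\sigma\dot W_n ,\qquad n\in\mathbb Z .
\ee
Here $(\Delta u)_n=u_{n+1}+u_{n-1}-2u_n$, the $W_n$ are independent Wiener processes, $\sigma^2=2\alpha k_BT$, and $\varphi$ only fixes the origin of time. Put $\beta=1/k_BT$ and $P=2\pi/\omega_0$. Let $b(t)$ be a $P$-periodic motion of a single noise-free pendulum. The deviation $w_n=u_n-b$ from this background obeys
\be\label{dev}
\cL w+G(t,w)=\sigma\dot W,\qquad \cL=\partial_t^2+\alpha\partial_t-C\Delta,
\ee
with $G(t,w)=[\sin2\pi(b+w)-\sin2\pi b]/2\pi$. For $z=(w,\dot w)$ we write $\|z\|$ for the $\ell^2$ norm and
\[
\|z\|_x^2=\sum_n e^{-2\kappa|n-x|}|z_n|^2 ,
\]
with a small $\kappa>0$ fixed below. Since $G$ is globally Lipschitz, \eqref{dev} has a unique global solution in the space where these weighted norms are finite.

All our assumptions concern deterministic equations. The first says that the background is stable.
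\begin{itemize}
\item[(A0)] There are $r,c,\mu>0$ such that $|\cos2\pi(b(t)+w)-c|\le\mu$ for all $t$ and $|w|\le r$, with $\Omega^2=c-\alpha^2/4>0$ and $\nu=\mu/(\alpha\Omega)<1$.
\end{itemize}
We call $|w|\le r$ the \emph{tube}, and define
\be\label{E0}
E_0=\tfrac14(1-\nu^2)\,r^2\,\Omega\sqrt{\Omega^2+4C}.
\ee

A \emph{forced path} is an $\ell^2$ solution of \eqref{dev} with $\sigma\dot W$ replaced by a force $h$. Its \emph{action} is $I(h)=\frac1{4\alpha}\int\|h\|^2\td t$, and its \emph{states} are its values at multiples of $P$. Let $\Phi$ be the unforced period map, and let $\cA(\rho)$ be the open $\rho$-neighbourhood of a set $\cA$ in $\ell^2$. An \emph{attractor} is a set that is invariant under $\Phi$ and under lattice translations, is compact modulo translations, and attracts some $\cA(\rho)$ uniformly.
\begin{itemize}
\item[(A1)] There is an attractor $A_+$ which, modulo translations, is the $\omega$-limit set of one of its orbits. If $n_k$ is any site maximising $|w_n(kP)|$, then $(n_k-n_0)/kP\to v>0$, uniformly over the orbits in $A_+$.
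\end{itemize}
This allows mode-locked as well as quasiperiodic motion. Let $A_-$ be the mirror image of $A_+$, and let $B_\pm$ be the two basins. Let $E$ be the infimum of the action of forced paths from $A_+$ to a state outside $B_+$.
\begin{itemize}
\item[(A2)] There are $E'>E$ and a mirror-symmetric attractor $\cK\supset A_+\cup A_-$ with the following properties. It attracts uniformly the set $S$ of states reachable from $A_\pm$ with action at most $E'$. The infimum of $\max_n|w_n|$ over $S\cup\cK$ exceeds $r$. Finally, $\cK\setminus B_+\subset\overline{B_-}$.
\item[(A3)] $E<E_0/2$.
\end{itemize}
One may think of $\cK$ as $A_\pm$ together with the unstable breathers between them and the connecting orbits. Thus (A2) says that the cheapest escape reverses the mode, and neither destroys it nor leads to a third attractor. We decrease $E'$ so that $E'<E_0/2$.

The noise is switched on at $t=0$ in a state $z_0\in A_+$ whose largest $|w_n|$ is at $n=0$. We follow the peak of the mode. Put $X_0=0$, and let $X_{k+1}$ maximise $|w_n((k+1)P)|$ over $|n-X_k|\le R$, with ties decided by lot. Here $R$ is any sufficiently large fixed integer. The position $X(t)$ is the linear interpolation of $X(kP)=X_k$.

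\begin{theorem}
Assume \textup{(A0)--(A3)}. There are $\delta>0$ and a rate $\Theta(T)$ such that, as $T\to0$:
\begin{enumerate}
\item[(i)] $k_BT\ln\Theta\to-E<0$.
\item[(ii)] The process $(\Theta/v)X(\tau/\Theta)$ converges in law to $\int_0^\tau s(\tau')\td\tau'$, where $s$ starts at $1$ and changes sign at the points of a Poisson process of unit rate.
\item[(iii)] For every $\tau_0>0$, uniformly in $\tau_0\le\tau=\Theta t\le e^{\delta/k_BT}$,
\begin{align}
\langle X(t)\rangle&=\frac{v}{2\Theta}\,(1-e^{-2\tau})\,[1+o(1)],\label{mean}\\
\mathrm{Var}[X(t)]&=\frac{v^2}{\Theta^2}\Big[\tau-\tfrac12(1-e^{-2\tau})-\tfrac14(1-e^{-2\tau})^2\Big][1+o(1)].\label{var}
\end{align}
\item[(iv)] If $\Theta t\to\infty$ within this range, then $X(at)/\sqrt{Dt}$, $0\le a\le1$, converges in law to standard Brownian motion, where $D=v^2/\Theta$.
\end{enumerate}
\end{theorem}

In the derivation, $K$ denotes constants independent of $T$ and of the small parameters $\theta,\eta,\rho,\rho',\lambda$ introduced below. Constants $K_m$ may also depend on $m$. A quantity is \emph{negligible} if it is at most $e^{-\delta'\beta}$ for some $\delta'>0$ and all large $\beta$. We use two standard facts about the noise on a finite time interval, Borell's inequality and the Cameron--Martin bound for symmetric sets \cite{Bog}.
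\begin{itemize}
\item[(G1)] Let $\Gamma$ be a set of paths with $\Pr(\sigma W\in\Gamma)\ge\frac12$. With probability at least $1-e^{-J\beta}$, the path $\sigma W$ is the sum of an element of $\Gamma$ and some $\int h$ with $I(h)\le J$.
\item[(G2)] $\Pr(\sup_t\|\sigma W-\int h\|_0<\lambda)\ge e^{-\beta I(h)}\Pr(\sup_t\|\sigma W\|_0<\lambda)$.
\end{itemize}

We begin with the background. Let $g(t,w)$ equal $G(t,w)$ in the tube and continue with slope $c$ outside it. The remainder $\hat g=G-g$ is Lipschitz and vanishes in the tube. Differences of $g$ lead to equations of the form
\be\label{lin}
\cL d+c_n(t)d=f,\qquad |c_n(t)-c|\le\mu .
\ee

\begin{lemma}\label{Lback}
There are $\gamma,\kappa_0>0$ such that the propagator of \eqref{lin} over a time $t$ has norm at most $Ke^{-\gamma t}$, in $\ell^2$ and in every $\|\cdot\|_x$ with $\kappa\le\kappa_0$. For zero initial data, $|d_n(t)|\le r\sqrt{I(f)/E_0}$.
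\end{lemma}
\begin{proof}
Put $p=\dot d+\alpha d/2$, $Q^2=(d,(\Omega^2-C\Delta)d)$ and $\mathcal E=(\|p\|^2+Q^2)/2$. Since $\mu\|d\|\le\alpha\nu Q$,
\[
\dot{\mathcal E}\le-\frac\alpha2\big(\|p\|^2+Q^2-2\nu\|p\|Q\big)+\|p\|\,\|f\| .
\]
The bracket is at least $2(1-\nu)\mathcal E$, which gives the decay in $\ell^2$. Multiplying $d_n$ by $e^{-\kappa|n-x|}$ adds a term that increases $\mu$ by at most $2C(e^\kappa-1)$. Hence the decay persists for small $\kappa$.

The bracket is also at least $(1-\nu^2)\|p\|^2$. So $\dot{\mathcal E}\le\|f\|^2/[2\alpha(1-\nu^2)]$, and $\mathcal E\le2I(f)/(1-\nu^2)$ for zero data. The diagonal elements of $(\Omega^2-C\Delta)^{-1}$ equal $1/(\Omega\sqrt{\Omega^2+4C})$. Therefore $d_n^2\le2\mathcal E/(\Omega\sqrt{\Omega^2+4C})\le r^2I(f)/E_0$.
\end{proof}
We also allow $f$ to contain the derivative of a continuous path $N$ with $N(0)=0$. Subtracting $N$ from the velocity and using Duhamel's formula shows that it contributes at most $K\sup_t\|N\|_x$.

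Next we collect five facts about forced paths.

(F1) The two ends of a forced path over one period can be displaced by $\rho$ while $\sqrt{I}$ changes by at most $K\rho$. To see this, add a cubic polynomial in $t$ to the path and read the force off the equation.

(F2) For an attractor $\cA$ and $\rho>0$, paths of sufficiently small action that start sufficiently near $\cA$ stay in $\cA(\rho)$ for ever. Indeed, uniform attraction and Lipschitz continuity give $\rho_1\le\rho$ and $m$ with $\Phi^k\cA(\rho_1)\subset\cA(\rho/2)$ for all $k$ and $\Phi^m\cA(\rho_1)\subset\cA(\rho_1/2)$. A small action displaces the path by less than $\rho_1/2$ in $m$ periods, and we iterate. In particular $E>0$.

(F3) Let $\cA$ attract a set uniformly, and let $J$ and $\rho$ be given. There is $m$ such that a path of action at most $J$ with states in this set visits $\cA(\rho)$ in every stretch of $m$ periods. Indeed, choose $m'$ such that $\Phi^{m'}$ maps the set into $\cA(\rho/2)$. A long enough stretch contains $m'$ consecutive periods whose action is too small to displace the path by $\rho/2$.

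(F4) For $J<E$, the states reachable from $A_+$ with action at most $J$ are attracted uniformly to $A_+$. Otherwise there are such states $z_j$ whose orbits avoid a fixed $A_+(\rho)$ for $2k_j\to\infty$ periods. By (A2), translates of $\Phi^{k_j}z_j$ accumulate at a point of $\cK$. Its orbit avoids $A_+(\rho)$, so it lies outside $B_+$. By (F1) its image under $\Phi$ is reachable with action $J+o(1)<E$, a contradiction.

(F5) For each $\eta>0$ the following connections can be made in a bounded number of periods:
\begin{itemize}
\item from any point of $\cK$ to $A_+\cup A_-$, with action at most $\eta/2$;
\item from any point of $A_+$ to a translate of $z_0$, with action at most $\eta/2$;
\item from any point of $A_+$ to $A_-$, with action at most $E+\eta/2$.
\end{itemize}
The first follows from $\cK\subset B_+\cup\overline{B_-}$ and (F1). For the second, jump onto the dense orbit of (A1) and off it again. For the third, move along that orbit to the start of a nearly optimal path out of $B_+$, follow this path, and switch off the force. The orbit then accumulates, modulo translations, at a point of $\cK\setminus B_+\subset\overline{B_-}$, so (F1) takes it into $B_-$ and later onto $A_-$. Compactness and (F1) make the durations uniform.

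Let $\cS$ be the union of $S$ and a small neighbourhood of $\cK$. Then $\cK$ attracts $\cS$ uniformly, and $\max_n|w_n|\ge r+2r_1$ on $\cS$ for some $0<r_1\le r/10$. Call a forced path \emph{admissible} if it starts in $\cK(\rho_0)$, has action at most $E'$, and has all its states in $\cS$.

\begin{lemma}\label{Lcore}
For small $\rho_0$ there are $K_0$ and $R_0$ such that every admissible path has $\|z(t)\|\le K_0$, and the sites where $|w_n|$ reaches $0.8r$ during any one period form a set of diameter at most $R_0$.
\end{lemma}
\begin{proof}
By (F3), each period ends at most $m+1$ periods after a visit to $\cK(\rho_0)$. This gives $K_0$. At that visit, after a translation, the part of the state outside a fixed interval has norm at most $2\rho_0$. Let $y$ solve $\cL y+g(y)=h$ with this part as initial data. By Lemma \ref{Lback}, $|y_n|\le r/\sqrt2+K\rho_0\le0.75r$, so $y$ solves the same equation as $w$. The difference $w-y$ starts with bounded support. Gronwall's inequality with the weight $e^{|n|}$ gives $|w_n-y_n|\le K_me^{-|n|}$.
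\end{proof}

By (F1) and (F2) we can fix $0<\delta_0\le(E'-E)/3$ such that two kinds of paths are admissible: those starting close to $\cK$ with action at most $\delta_0$, and those starting close to $A_\pm$ with action at most $E+2\delta_0$. We will follow the chain for
\[
k_*=\lfloor e^{(E+\delta_0/2)\beta}\rfloor
\]
periods. Take any $R\ge R_0$, and fix $\kappa\le\kappa_0$ with $\kappa R\le\gamma P/2$. If a centre $x(t)$ moves by at most $R$ per period, Lemma \ref{Lback} gives, for $f=0$,
\be\label{decay}
\|(d,\dot d)(t)\|_{x(t)}\le Ke^{-\gamma t/2}\|(d,\dot d)(0)\|_{x(0)} .
\ee
Fix $m_0\ge1$ such that the factor on the right is at most $\frac12$ for $t\ge m_0P$.

We now suppress all excitations far from the mode. The \emph{screened chain} obeys, during the period $kP\le t\le(k+1)P$,
\be\label{scr}
\cL w+g(t,w)+\mathbf 1_{|n-x_k|\le R}\;\hat g(t,w)=\sigma\dot W .
\ee
Here $x_k$ is obtained from $w$ by the rule that defines $X_k$. We call $|n-x_k|\le R$ the \emph{window}. The states $Z_k$, translated so that $x_k$ is the origin, form a mirror-symmetric Markov chain.

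Let $R'\ge2R$ be a constant, to be fixed in Lemma \ref{Lcone}. Let $I_k$ be the set of sites with $|n-x_k|\le R'$ at which $|w_n|$ reaches $0.9r$ during period $k$. Call this period \emph{regular} if
\begin{itemize}
\item $|w_n|\le K_0+1$ in the window;
\item $I_k$ contains $x_k$ and has diameter at most $R$;
\item $|w_{x_{k+1}}((k+1)P)|\ge r+r_1$.
\end{itemize}

Regular motion is tracked robustly, in the following sense.

(T) Let $\tilde w$ differ from $w$ by at most $r_1/2$ on $|n-x_j|\le R'$ in each period $j$. Let $\tilde x_j$ be obtained from $\tilde w$ by the same rule, with $\tilde x_0\in I_0$. As long as the periods of $w$ are regular, we have $|\tilde x_{j+1}-x_{j+1}|\le R$ and $|w_{\tilde x_{j+1}}((j+1)P)|\ge r$. Moreover $\hat g(\tilde w)$ has the same restriction to both windows.

Indeed, if $\tilde x_j\in I_j$, the window of $\tilde x_j$ contains $I_j$, and hence $x_{j+1}$. So at $\tilde x_{j+1}$ we have $|\tilde w|\ge r+r_1/2$ and $|w|\ge r$. This site therefore lies in $I_j$, within $R$ of $x_{j+1}$, and hence in $I_{j+1}$. At the sites of either window outside $I_j$, the path $\tilde w$ is in the tube.

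The next lemma shows that screening changes nothing. The factor $2$ in (A3) is needed here.

\begin{lemma}\label{Lcone}
For large $R'$ the following holds outside an event of negligible probability. Drive \eqref{dev} and \eqref{scr} from $z_0$ with the same noise. If the first $k_*$ periods of the screened chain are regular, then $|X_k-x_k|\le R$ for all $k\le k_*$.
\end{lemma}
\begin{proof}
Write $r\sqrt{2E'/E_0}=r-2r_2$, so that $r_2>0$. Let $y$ solve $\cL y+g(y)=\sigma\dot W$ with zero data. Let $\Psi$ be the maximum of $|y_n|$ for one site and one period. Summing the contributions of the earlier periods with Lemma \ref{Lback} gives $\langle\Psi\rangle\le K\sigma$. Apply (G1) to $\Gamma=\{\Psi\le2\langle\Psi\rangle\}$ and use the last bound of Lemma \ref{Lback}. For small $T$ this gives
\[
\Pr(\Psi>r-r_2)\le e^{-2E'\beta}.
\]
Let $L=K_1k_*$, with a large constant $K_1$. Then $|y_n(t)|\le r-r_2$ for all $|n|\le L$ and $t\le k_*P$, except with probability at most $Kk_*^2e^{-2E'\beta}$. This is negligible.

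For the screened chain, $w-y$ solves \eqref{lin} with a source that is supported in the window and is bounded during regular periods. Duhamel's formula in the norm $\|\cdot\|_n$ gives, during period $k$,
\[
|w_n(t)-y_n(t)|\le Ke^{-\gamma t}\|z_0\|_n+Ke^{-\kappa|n-x_k|}.
\]
If $|n-x_k|>R'$, then $|n|+Rt/P>R'$. Also $\|z_0\|_n\to0$ as $|n|\to\infty$. So for large $R'$ the right side is at most $r_2$ at these sites. The sites with $R<|n-x_k|\le R'$ are in the tube by regularity. Hence the screened chain solves \eqref{dev} at all sites $|n|\le L$.

Its difference from the true solution is thus driven by a source bounded by $K|w_n|\mathbf 1_{|n|>L}$. In the weighted norm with exponent $\kappa/2$, the supremum of $w$ up to time $k_*P$ has mean at most $e^{Kk_*}$. By Gronwall's inequality, the supremum of the difference over $|n|\le Rk_*+R'$ therefore has mean at most $e^{Kk_*-\kappa L/2}$ on the event considered. For large $K_1$ it exceeds $r_1/2$ with negligible probability, and (T) applies.
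\end{proof}

It remains to analyse the screened chain. Its states are close to the attractors only in the weighted norm, whereas (A1) and (A2) refer to $\ell^2$. We therefore split each perturbation into a part that is small in $\ell^2$ and a part that decays as it would in the background.

\begin{lemma}\label{Lshadow}
Let $m$ and $0<\rho\le r_1$ be given. For every sufficiently small $\rho'$ there is $\lambda>0$ with the following property. Let $z^\circ$ be an admissible path with force $h$ and $|w^\circ_0(0)|\ge r$. Suppose that $x_0=0$, $\|Z_0-z^\circ(0)\|_0\le\rho'$ and $\sup_{t\le mP}\|\sigma W-\int h\|_0\le\lambda$. Then the first $m$ periods are regular. For $1\le k\le m$ we have $|w^\circ_{x_k}(kP)|>r+\frac32r_1$ and
\[
z(kP)=z^\circ(kP)+a_k+a'_k,\qquad\|a_k\|<\rho/2,\qquad\|a'_k\|_{x_k}\le K\rho' .
\]
For $k\ge m_0$ we even have $\|a_k'\|_{x_k}<\rho'$.
\end{lemma}
\begin{proof}
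Suppose that $|w^\circ_{x_j}(jP)|\ge r$ for $j\le k$. By Lemma \ref{Lcore}, the windows up to period $k$ contain all sites where $w^\circ$ leaves the tube. So $w^\circ$ solves \eqref{scr} with these windows and with the force $h$. Gronwall's inequality gives $\|z-z^\circ\|_0\le K_m(\rho'+\lambda)$ up to time $(k+1)P$. The difference is thus as small as we please on $|n|\le mR+R'$.

The maximum of $|w^\circ((k+1)P)|$ is at least $r+2r_1$, and by Lemma \ref{Lcore} it lies in the window. This gives the bound at $x_{k+1}$. Together with Lemma \ref{Lcore} it also gives the regularity of period $k$, and the induction continues.

The difference $w-w^\circ$ solves an equation \eqref{lin}. Let $a$ be the response to the term $\hat g(w^\circ)-\hat g(w)$ in the window, so that $\|a_k\|\le K_m(\rho'+\lambda)$. Let $a'$ be the response to the initial difference and to $\sigma\dot W-h$. By \eqref{decay}, $\|a'_k\|_{x_k}\le Ke^{-\gamma kP/2}\rho'+K_m\lambda$. Choose first $\rho'$ and then $\lambda$ small.
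\end{proof}

For a translation-invariant set $\cA$, let $V(\cA)$ consist of the sums $z+z'$ in which $z\in\cA(\rho)$ has $|w_0|>r+r_1$, and $\|z'\|_0<\rho'$. In the setting of Lemma \ref{Lshadow},
\be\label{land}
k\ge m_0\ \text{ and }\ z^\circ(kP)\in\cA(\rho/2)\quad\Longrightarrow\quad Z_k\in V(\cA).
\ee
Put $V^\pm=V(A_\pm)$ and $V=V^+\cup V^-$. Let $O^+\subset V^+$ be the set obtained in the same way from the translates of $z_0$, and let $O^-$ be its mirror image.

The sets $A_\pm^\circ=\{z\in A_\pm:|w_0|\ge r\}$ are compact, and $A_+\cap A_-=\emptyset$ because $v\ne0$. Let $U^\pm$ be the $\theta$-neighbourhood of $A^\circ_\pm$ in the norm $\|\cdot\|_0$. We take $\theta\le r_1$ so small that $U^+$, translated by up to $R$ sites, keeps a positive distance from $U^-$. Define the sign of the velocity by $s_k=\pm1$ if $Z_k\in U^\pm$, and $s_k=0$ otherwise.

\begin{lemma}\label{Lstep}
There is $0<\delta_\theta\le\delta_0$ such that, for every $\eta\le\min(\delta_\theta,E)/20$, one can choose an arbitrarily small $\rho$, integers $m_1<m$, and $\rho'\le\rho$ with the following properties. They hold for large $\beta$, uniformly in the starting point.
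\begin{enumerate}
\item[(a)] From $V(\cK)$, the chain is regular until it returns to $V(\cK)$, within $m$ periods, except with probability $e^{-\delta_0\beta}$.
\item[(b)] From $V^\pm$, it is regular until it returns to $V^\pm$, within $m_1$ periods, except with probability $e^{-(E-\eta)\beta}$.
\item[(c)] From $V^\pm$, it is regular until it visits $V(\cK)$ at a time in $[m_1,m]$, except with probability $e^{-(E+2\delta_0)\beta}$.
\item[(d)] From $V^\pm$, it is regular and stays in $U^\pm$ until it returns to $V^\pm$, within $m$ periods, except with probability $e^{-\delta_\theta\beta}$.
\item[(e)] Within $m$ periods it passes from $V(\cK)$ to $V$, and from $V^\pm$ to $O^\pm$, each with probability at least $e^{-\eta\beta}$. It passes from $V^\pm$ to $V^\mp$ with probability at least $e^{-(E+\eta)\beta}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start forced paths at the $\ell^2$ part of $Z_0$. By (G1), except with probability $e^{-J\beta}$ the noise is within $\lambda$ of some $\int h$ with $I(h)\le J$. For (a)--(d) take $J=\delta_0$, $E-\eta$, $E+2\delta_0$ and $\delta_\theta$ respectively. All these paths are admissible for small $\rho$.

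In case (b), (F1) shows that the states after the first period are reachable from $A_\pm$ with action $E-\eta/2$, so (F4) applies. In case (d), choose $\delta_\theta$ by (F2) so that the path stays in $A_\pm(\theta/2)$, inside a neighbourhood that is attracted uniformly. In each case (F3) gives a visit to the $\rho/2$-neighbourhood of the target set, at a time not earlier than $m_0$, or than $m_1$ in case (c). This determines $m_1$ and $m$. Now choose $\rho'$ and $\lambda$ by Lemma \ref{Lshadow} and use \eqref{land}.

For (e), use the paths of (F5), preceded by $m_0$ unforced periods, and take $m$ at least as large as their durations. By (F1), moving their starting points by $\rho$ costs less than $\eta/4$. Apply (G2), Lemma \ref{Lshadow} and \eqref{land}.
\end{proof}

Put $M=\lceil e^{5\eta\beta}\rceil$. For any start in $V$, each of the following statements fails only with negligible probability.
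\begin{itemize}
\item[(S1)] The first $k_*$ periods are regular, and $V$ is visited in every stretch of $M$ of them.
\item[(S2)] After a start in $V^\pm$, the first $10M$ periods are spent in $U^\pm$, and $O^\pm$ is visited in every stretch of $e^{2\eta\beta}$ of them.
\item[(S3)] For a given $k\le k_*$, the sign $s_j$ is constant and nonzero for $|j-k|\le3M$, $j\ge0$.
\end{itemize}

To prove (S1), start in $V(\cK)$. By (a), the chain remains regular and keeps returning to $V(\cK)$ for $M$ periods, except with probability $Me^{-\delta_0\beta}$. Among these returns we can select one every $m$ to $2m$ periods and apply (e) there. So $V$ is reached within $M/2$ periods, except with the additional probability $(1-e^{-\eta\beta})^{\lfloor M/4m\rfloor}$.

Now start in $V$. The event in (b) is decided before the visit in (c). By the strong Markov property, the excursion from $V$ is irregular or longer than $M$ with probability at most
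\[
e^{-(E-\eta)\beta}\cdot2Me^{-\delta_0\beta}+e^{-(E+2\delta_0)\beta}\le Ke^{-(E+0.7\delta_0)\beta}.
\]
Summing over $k_*$ excursions gives (S1). Statement (S2) follows from (d) and (e) by the same repeated trials. For (S3), apply (S2) at the first visit to $V$ at or after time $\max(k-4M,0)$.

We can now show that the mode remembers only its direction. Let $\cF_j$ be the history up to time $jP$.

\begin{lemma}\label{Lmemory}
Let $Z_0\in V$ and $j+k\le k_*/2$. One can construct a second screened chain which, given $\cF_j$, starts afresh from $z_0$ if $s_j=1$ and from its mirror image otherwise, such that
\[
|x_{j+k}-x_j-\tilde x_k|\le KM\qquad\text{and}\qquad s_{j+k}=\tilde s_k
\]
except with negligible probability, uniformly in $Z_0$, $j$ and $k$.
\end{lemma}
\begin{proof}
First consider two chains with $|\tilde x_0-x_0|\le R$, $|w_{\tilde x_0}(0)|\ge0.9r$ and $\|\tilde z(0)-z(0)\|_{x_0}\le\varepsilon$, where $\varepsilon$ is small. Starting from $\tilde z(0)$, solve
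\[
\cL w^*+g(w^*)+\mathbf 1_{|n-x_l|\le R}\;\hat g(w)=\sigma\dot W
\]
in each period $l$. Then $w^*-w$ obeys \eqref{decay}. The adapted force
\[
h=\mathbf 1_{|n-x_l|\le R}\,[\hat g(w^*)-\hat g(w)]
\]
therefore has $I(h)\le K\varepsilon^2$. By (T), as long as the first chain is regular, $w^*$ is the screened chain driven by $\sigma\dot W+h$.

By Girsanov's theorem, the law of $\sigma W+\int h$ has relative entropy $\mathcal H\le K\beta\varepsilon^2$ with respect to that of $\sigma W$. The total variation distance is at most $\sqrt{\mathcal H/2}$ and at most $1-\frac12e^{-\mathcal H}$ \cite{Tsy}. So we can give the second chain a true Wiener noise that coincides with $\sigma W+\int h$ with probability at least
\be\label{overlap}
\max\big(\tfrac12e^{-K\beta\varepsilon^2},\;1-K\varepsilon\sqrt\beta\big).
\ee

Now suppose $s_j=1$; the other case is its mirror image. Let each chain run, on its own clock, until it is in $O^+$. Translate one of them so that the two copies of $z_0$ coincide. Both centres are then sites at which $z_0$ has $|w|>r$, so they are within $R$ of each other by Lemma \ref{Lcore}. The conditions above hold with $\varepsilon=K\rho$.

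Apply the coupling for $\lceil\beta^2\rceil$ periods. Call the attempt a success if the noises coincide and the first chain is regular. For small $\rho$, by \eqref{overlap} and Lemma \ref{Lstep}(d), this has probability at least
\[
\tfrac12e^{-K\beta\rho^2}-\lceil\beta^2\rceil e^{-\delta_\theta\beta}\ge e^{-\eta\beta}.
\]
After a failure, let both chains run to $O^+$ again and repeat. Each chain has its correct law throughout, so (S1)--(S3) apply to each.

Except with negligible probability, the first chain reaches $V^+$ within $M$ periods after $j$, and a success occurs among the first $e^{2\eta\beta}$ attempts. By (S2) this happens within $2M$ periods on both clocks. After a success the same conditions hold with $\varepsilon\le e^{-\beta^2/K}$, by \eqref{decay} and (T). We then apply the coupling for all the remaining time. By \eqref{overlap} and (S1) it fails with negligible probability.

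From then on the two states agree to within $K\varepsilon$, up to a fixed translation and a time shift of at most $2M$ periods. Their centres agree to within $R$. Since a centre moves by at most $R$ per period, the first claim follows. Corresponding states cannot have opposite signs, by the choice of $\theta$. Statement (S3) removes the time shift, and also covers $k\le2M$.
\end{proof}

We are ready to identify the rate. From now on $\langle\cdot\rangle$ refers to the start $z_0$. Put $q(k)=\langle s_k\rangle$. By Lemma \ref{Lmemory}, up to errors that are negligible in mean,
\be\label{mult}
\langle s_{j+k}\,|\,\cF_j\rangle=s_j\,q(k),\qquad q(j+k)=q(j)q(k).
\ee
Let $\ell$ be the first $k$ with $q(k)\le e^{-2}$, and set $\Theta=1/(P\ell)$. These definitions do not involve $\eta$, $\rho$ or $\rho'$.

For $k\le e^{(E-2\eta)\beta}$, Lemma \ref{Lstep}(b) shows that the chain returns to $V^+$ every $m_1$ periods up to time $k$, except with probability $Ke^{-\eta\beta}$. By (S2), $q(k)\to1$ uniformly in this range. Hence $\ell>e^{(E-2\eta)\beta}$, and $M/\ell$ is negligible.

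Let $k_1=\lceil e^{(E+7\eta)\beta}\rceil$. By (S1) and Lemma \ref{Lstep}(e), the first visit $\zeta$ to $V^-$ occurs before $k_1$, except with negligible probability. Lemma \ref{Lmemory}, applied with $j=0$ to the state $Z_\zeta$, gives
\[
q(k_1)=-\langle q(k_1-\zeta);\ \zeta\le k_1\rangle+o(1).
\]
This is impossible if $q>e^{-2}$ on $[0,k_1]$. So $\ell\le k_1$. As $\eta$ can be taken arbitrarily small, (i) follows. We now fix $\eta$.

By (S3), $q(k+1)-q(k)\to0$ uniformly, so $q(\ell)\to e^{-2}$. By \eqref{mult}, $q(k)=q(\lfloor k/2\rfloor)^2+o(1)$. Thus $q$ is nonnegative and, by \eqref{mult} again, nonincreasing, both up to $o(1)$. It follows that $q(\lfloor\tau\ell\rfloor)\to e^{-2\tau}$, first for rational $\tau$ and then uniformly on bounded intervals. Successive conditioning in \eqref{mult} now shows that all mixed moments of $s_{\lfloor\tau\ell\rfloor}$ converge to those of the process $s(\tau)$ in (ii).

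To pass from the sign to the position, fix $\eta'>0$. By (A1) and Lemma \ref{Lcore} there is $J$ such that, along $A_\pm$, the displacement over $J$ periods is within $\eta'J$ of $\pm vPJ$. This holds whichever sites with $|w|\ge r$ mark its two ends. By Lemma \ref{Lshadow} with $h=0$, the screened chain has the same property with probability tending to one, if it starts within some small distance $\theta'\le\theta$ of $A_\pm^\circ$.

Now apply (S3) with $\theta'$ in place of $\theta$, noting that $k_*$ does not depend on $\theta$. It shows that $Z_j$ is such a starting point, and that the sign is constant over the next $J$ periods, with probability tending to one uniformly in $j$. Summing over blocks of $J$ periods and letting $\eta'\to0$ gives
\[
\Big\langle\Big|x_k-vP\sum_{j<k}s_j\Big|\Big\rangle=o(\ell)\qquad\text{for }k=O(\ell).
\]
All rescaled variables are bounded. By dominated convergence, the mixed moments of $(x_{\lfloor\tau\ell\rfloor}/vP\ell,\ s_{\lfloor\tau\ell\rfloor})$ tend to those of $(\int_0^\tau s,\ s(\tau))$. The bounded speed gives tightness. This proves (ii) for the screened chain.

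The limit is the telegraph process \cite{Kac}, with $\langle s(\tau)s(\tau')\rangle=e^{-2|\tau-\tau'|}$. Integration gives the mean $(1-e^{-2\tau})/2$ and the second moment $\tau-(1-e^{-2\tau})/2$. Hence \eqref{mean} and \eqref{var} hold for the screened chain when $\tau$ stays bounded.

For long times put
\[
Y_i=\frac{x_{(i+1)\ell}-x_{i\ell}}{vP\ell},\qquad\chi=\frac{\langle Y_0\rangle}{1-q(\ell)}\to\frac12,\qquad\xi_i=Y_i+\chi\,(s_{(i+1)\ell}-s_{i\ell}).
\]
The $\xi_i$ are bounded. Lemma \ref{Lmemory} and mirror symmetry give
\[
\langle\xi_i\,|\,\cF_{i\ell}\rangle=0,\qquad\langle\xi_i^2\,|\,\cF_{i\ell}\rangle=\langle\xi_0^2\rangle,
\]
up to errors that are negligible in mean. For the telegraph process, $\int_0^\tau s+[s(\tau)-s(0)]/2$ is a martingale with jumps $\pm1$ at unit rate. Therefore $\langle\xi_0^2\rangle\to1$.

Choose $\delta\le\delta_0/10$ so small that $e^{\delta\beta}$ times the square root of each negligible error above tends to zero. For $N\le e^{\delta\beta}$ we have $(N+1)\ell\le k_*/2$, and
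\be\label{mart}
\frac{x_{N\ell}}{vP\ell}=\sum_{i<N}\xi_i+\chi\,(1-s_{N\ell}).
\ee
Up to an error that vanishes in mean square, the sum is a martingale. Its increments are bounded, and their conditional variances tend to $1$ in mean, uniformly in $i$. As $N\to\infty$, the variance of \eqref{mart} is therefore $N[1+o(1)]$, and the martingale invariance principle \cite{EK} gives the Brownian limit.

By \eqref{mult}, $q(N\ell)=q(\ell)^N+o(1)\to0$, so the mean of \eqref{mart} tends to $\frac12$. An incomplete last block adds a bounded term, whose mean is $O(|q(N\ell)|)+o(1)$ by Lemma \ref{Lmemory}. Every sequence of values of $\tau$ has a subsequence that is bounded or tends to infinity. So (iii) and (iv) hold for the screened chain.

Finally, by Lemma \ref{Lcone} and (S1), $|X_k-x_k|\le R$ for all $k\le k_*$ except with negligible probability, and $|X_k-x_k|\le2Rk$ always. By the choice of $\delta$, $(X_k-x_k)/\ell\to0$ in mean square, uniformly for $k\le e^{\delta\beta}\ell$. All statements thus pass to the true chain, and the theorem is proved.

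Let us compare with the simulations of \cite{MV1,MV2}, in which $\alpha=F=0.02$, $\omega_0=0.2\pi$ and $C=0.89$. For these values (A0) can be verified by hand. The angle $\vartheta=2\pi b$ solves
\[
\vartheta=(\partial_t^2+\alpha\partial_t+1)^{-1}\big[2\pi F\sin(\omega_0t+\varphi)+\vartheta-\sin\vartheta\big].
\]
We work with real Fourier series containing only odd harmonics, normed by the sum of the moduli of the complex coefficients. On these the inverse operator has norm at most $1/0.605$. For $a=0.211$ we have
\[
2\pi F+\sinh a-a<0.1273<0.605\,a,\qquad\cosh a-1<0.023 .
\]
So the right side of the equation for $\vartheta$ is a contraction of the ball of radius $a$, and there is a background with $|2\pi b|\le0.211$. Take $2\pi r=0.049$. Since $\cos0.26>0.9662$, we may take $c=0.9831$ and $\mu=0.0169$. Then $\nu<0.853$, and \eqref{E0} gives
\[
E_0/2>4.3\cdot10^{-6}.
\]
The fits in \cite{MV2} are $\Theta=2.2\cdot10^{-4}$ at $\sigma=7\cdot10^{-5}$ and $\Theta=1.3\cdot10^{-3}$ at $\sigma=12\cdot10^{-5}$. They correspond to an Arrhenius slope of about $3\cdot10^{-7}$, which suggests that (A3) holds with a wide margin.

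This last comparison is evidence, not proof, and the temperatures of those fits are not small compared with the slope. Likewise (A1) and (A2) formalise what the simulations of \cite{Marin,MV1,MV2} indicate, and we have not proved them for these parameters. We have not determined the prefactor of $\Theta$, and we do not claim that the threshold $E_0/2$ is optimal.

Under the assumptions, the question about low noise has a definite answer. Once $t$ is any fixed fraction of $\Theta^{-1}$, the variance is given by \eqref{var}, so discreteness effects contribute a vanishing share of it. For $\Theta t\gg1$ its slope is
\[
D=\frac{v^2}{\Theta}=\exp\frac{E+o(1)}{k_BT},
\]
which grows without bound as $T\to0$. The excursions in (S1) last at most $e^{5\eta\beta}$ periods for any small $\eta$. Hence the delay of \cite{MV1} drops out in this limit. The bracket in \eqref{var} approaches $\tau-\frac34$, where the estimate of \cite{MV1} has $\tau-\frac12$.

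Part (iv) also makes the confinement quantitative. In its range of times, the exit law of Brownian motion from an interval gives
\[
\Pr\Big(\max_{t'\le t}|X(t')|\le a\sqrt{Dt}\Big)\to\frac4\pi\sum_{j\ge0}\frac{(-1)^j}{2j+1}\exp\Big[-\frac{(2j+1)^2\pi^2}{8a^2}\Big].
\]
The mode therefore explores a region of size $\sqrt t\,\exp[(E+o(1))/2k_BT]$, which shrinks as the temperature is raised.

In summary, random reversals at a constant rate need not be postulated. They follow from the stochastic equations of the infinite chain and from properties of its deterministic attractors. The activation energy is the least action of a reversal, and the resulting diffusion law holds over exponentially many reversals. The price of infinite length is the condition $E<E_0/2$. During a time $t$ the mode can be influenced by a space-time region of area of order $t^2$, and the condition ensures that the background in this region stays quiet.

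\end{document}
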